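\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amscd,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Rsh}{R^{\mathrm{sh}}}
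\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\isom}{\xrightarrow{\sim}}

\title{N\'eron models of generalized Jacobians via a fibre product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_\fm$ be the generalized Jacobian of a curve over a discretely
valued field, for a geometrically reduced modulus $\fm$. Jordan, Ribet
and Scholl described the N\'eron model of $J_\fm$ by means of a Picard
space attached to a regular model of the curve. We give a short proof
of their theorem. The Picard space, which they construct as a pushout,
is also a fibre product, and the N\'eron mapping property then reduces
to extending a line bundle over a regular scheme. The same argument
removes a hypothesis from their description of the identity component
and its character group.
\end{abstract}
\maketitle

\subsection*{Introduction}

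Fix a discrete valuation ring $R$ with fraction field $F$ and residue
field $k$. Let $X/F$ be a smooth geometrically connected curve with a
regular proper flat model $\cX$ over $S=\Spec R$, and suppose that the
total multiplicities of the components of the special fibre $\cX_s$
have greatest common divisor invertible in $k$. By a theorem of
Raynaud \cite{Ray70}, the N\'eron model $\cJ$ of the Jacobian $J$ of
$X$ is the maximal separated quotient of the degree zero part of
$P=\Pic_{\cX/S}$. Jordan, Ribet and Scholl \cite{JRS} extended this to
generalized Jacobians. Our purpose is to give a simpler proof of their
result, in its full generality.

Let $\fm=\sum_{i\in I}(x_i)$ be a nonempty sum of distinct closed
points of $X$ with separable residue fields. The generalized Jacobian
$J_\fm$ is an extension of $J$ by a torus $T_\fm$. Write $\cJ_\fm$ and
$\cT_\fm$ for their N\'eron models, and $\Sigma$ for the normalisation
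of $S$ in $\fm$. We prove the following.
\begin{enumerate}[i)]
\item Line bundles on $\cX$, trivialised at the points $x_i$, are
  classified up to a natural equivalence by a smooth group space
  $P_\fm$, which is a scheme when $R$ is strictly Henselian. The
  maximal separated quotient of its degree zero part is $\cJ_\fm$, and
  $0\to\cT_\fm\to\cJ_\fm\to\cJ\to0$ is exact (Proposition
  \ref{prop:Pm} and Theorem \ref{thm:main}).
\item $\cJ^0_{\fm,s}$ is the rigidified Picard scheme
  $\Pic^0_{(\cX_s,\Sigma_s)/k}$ (Corollary \ref{cor:identity}).
\item For $k$ perfect, the characters of its linear part form the
  first homology group of a graph attached to $(\cX_s,\Sigma_s)$
  (Corollary \ref{cor:char}).
\item For $R$ strictly Henselian, the component group of
  $\cJ_{\fm,s}$ is the homology of an explicit complex
  $\ZZ[C]\to\ZZ^C\oplus\ZZ^I/e\ZZ\to\ZZ$, where $C$ indexes the
  components of $\cX_s$ (Theorem \ref{thm:phi}).
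\end{enumerate}
These are Theorems 1.15, 1.16, 1.19 and Corollary 1.18 of \cite{JRS}.
In that paper ii) and iii) require the multiplicities of the
components of $\cX_s$ to have greatest common divisor $1$; we do not
need this.

The proof in \cite{JRS} is by d\'evissage. It first determines
$\cT_\fm$, using Weil restriction and an exactness theorem for N\'eron
models. It defines $P_\fm$ by pushing out Raynaud's rigidified Picard
space along $\cT_\fm^0\to\cT_\fm$. It then invokes Raynaud's theorem
for $J$, and the theorem that an extension of N\'eron models is a
N\'eron model.

We define $P_\fm$ as a fibre product and treat $J_\fm$ directly. A
rigidified line bundle has no automorphisms, so a point of $J_\fm$
with values in the generic fibre of a smooth $S$-scheme $U$ is an
actual rigidified line bundle. The bundle extends because
$\cX\times_SU$ is regular, and the rigidification is not required to
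extend. This is the whole proof of the N\'eron property. It uses none
of the results on N\'eron models just listed, nor any existence
theorem for them, and $\cT_\fm$ appears at the end as a kernel.
Raynaud's theorem is needed only to name the last term of the exact
sequence in i), and we include its short proof.

Section 1 lists the facts we quote, constructs $P_\fm$ and proves i).
Section 2 deduces ii)--iv).

Several of the ideas used here are not new. Obtaining the N\'eron
property from the closure of a divisor goes back to Raynaud
\cite{Ray70}, \cite[9.5]{BLR90}, and \S\ref{sec:J} is essentially his
argument. P\'epin \cite{Pep13} isolated the extension property of line
bundles under the name of semi-factoriality, and Holmes \cite{Hol19}
used it over smooth test schemes for nodal curves. Orecchia
\cite{Ore} and Overkamp \cite{Ove21,Ove22} obtain N\'eron models of
Jacobians of singular curves from suitable singular models; we need no
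such model. The homomorphism $\ord$ below and the passage from i) to
iv) are taken from \cite{JRS}. Corollary \ref{cor:identity} is related
to the separatedness result \cite[Prop.~3.2]{LLR04}, and Corollary
\ref{cor:char} adapts the classical computation \cite[I.3]{DR73}.

\subsection*{Notation}

No condition is placed on $R$ or $k$. We write $\varpi$ for a
uniformiser, $s$ for the closed point of $S$, $p\ge1$ for the
characteristic exponent of $k$, and $\Rsh$ for a strict henselisation.
A subscript denotes base change. Groups are commutative, and algebraic
spaces are locally separated, as in \cite[8.3]{BLR90}. A N\'eron model
of an $F$-group $G$ is a smooth separated $S$-group scheme
$\mathcal G$, not necessarily of finite type, with generic fibre $G$
and with $\mathcal G(U)=G(U_F)$ for all smooth $U/S$. Sheaves are taken
on the category of smooth $S$-schemes with the \'etale topology; smooth
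algebraic spaces over $S$ form a full subcategory of these sheaves. A
divisor is \emph{vertical} if it is supported over $s$.

\section{The N\'eron model}

\subsection{Preliminaries}\label{sec:prelim}

Let $f\colon\cX\to S$ be proper and flat. Let $Y_j$ ($j\in C$) be the
reduced irreducible components of $\cX_s$, with multiplicities $d_j$.
The total multiplicity $\delta_j=p^{n_j}d_j$ is the multiplicity in
$\cX_{\bar k}$ of a component lying over $Y_j$. As in \cite{JRS} we
assume:
\begin{itemize}
\item[(H1)] $X=\cX_F$ is a smooth geometrically connected curve;
\item[(H2)] $\cX$ is regular;
\item[(H3)] $\delta=\gcd(\delta_j)$ is prime to $p$.
\end{itemize}
Let $\fm$ be as in the introduction, $R_i$ the integral closure of $R$
in the residue field of $x_i$, and
$g\colon\Sigma=\coprod\Spec R_i\to\cX$ the morphism extending the
inclusion of $\fm$. The scheme $\Sigma$ is regular, and finite and
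faithfully flat over $S$. When $R$ is strictly Henselian each $R_i$ is
a discrete valuation ring, and we write $e=(e_i)\in\ZZ^I$ for the
vector of ramification indices.

For an $S$-scheme $U$, let $P_\Sigma(U)$ be the group of isomorphism
classes of line bundles on $\cX_U$ with a trivialisation of the
pullback to $\Sigma_U$. By definition $J_\fm$ is the degree zero part
of $P_{\Sigma,F}$, and $T_\fm=\ker(J_\fm\to J)$. A prime, as in $P'$,
denotes the kernel of the total degree, an open and closed subgroup.

We quote four standard results.

\begin{enumerate}[(A)]
\item \emph{Representability} \cite[(7.2.1), (5.2), \S\S2.3--2.4]{Ray70},
  \cite[8.1/4]{BLR90}. One has $f_*\cO_\cX=\cO_S$ universally. The
  functors $P$ and $P_\Sigma$ are smooth algebraic spaces, and
  \[
    0\to H\to P_\Sigma\to P\to0
  \]
  is exact, where $H=(\mathrm{Res}_{\Sigma/S}\Gm)/\Gm$ is smooth with
  connected fibres. (Raynaud's condition that $\Sigma$ be a rigidifier
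  holds because $\Sigma/S$ is faithfully flat.) For every $S$-scheme
  $U$ the sequence
  \[
    0\to\Pic U\to\Pic\cX_U\to P(U)\to\Br U\to\Br\cX_U
  \]
  is exact, where $\Br$ means \'etale $H^2(-,\Gm)$.

\item \emph{Separated quotients} \cite[(3.3.1), (3.3.5)]{Ray70}. Let
  $G$ be a smooth algebraic space in groups over $S$. The schematic
  closure $E_G$ of the zero section of $G_F$ is \'etale over $S$, and
  the maximal separated quotient $G/E_G$ is a smooth separated group
  scheme with generic fibre $G_F$. Consequently
  $E_G(U)=\ker(G(U)\to G(U_F))$ for $U$ flat over $S$.

\item \emph{Curves over a field} \cite[9.1, 9.2]{BLR90},
  \cite[(8.1.2)]{Ray70}. If $k$ is separably closed, the multidegree
  $\cL\mapsto(p^{-n_j}\deg\cL|_{Y_j})_j$ induces an isomorphism
  $P_s/P_s^0\isom\ZZ^C$, under which the total degree becomes
  $b(m)=\sum\delta_jm_j$. If $Z$ is a proper curve over an
  algebraically closed field and $Z'$ is the seminormalisation of
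  $Z_{\mathrm{red}}$, then $\Pic^0_Z\to\Pic^0_{Z'}$ is surjective,
  with smooth connected unipotent kernel.

\item \emph{Weil's extension theorem} \cite[4.4/1]{BLR90}. A morphism
  from the generic fibre of a smooth $S$-scheme $U$ to a smooth
  separated $S$-group scheme extends to $U$ if it extends to the
  generic points of $U_s$.
\end{enumerate}

Put $E=E_P$. The geometric input to the proof is the following lemma.

\begin{lem}\label{lem:extend}
  A line bundle on an open subscheme of a regular scheme extends to
  the whole scheme. In particular, for $U$ smooth over $S$, the maps
  $\Pic U\to\Pic U_F$ and $\Pic\cX_U\to\Pic\cX_{U_F}$ are surjective.
\end{lem}

\begin{proof}
  Write the bundle as $\cO(D)$. The closure of $D$ is a Weil divisor
  on a regular scheme, hence is Cartier. The schemes $U$ and $\cX_U$
  are regular, being smooth over $S$ and $\cX$.
\end{proof}

\subsection{The N\'eron model of $J$}\label{sec:J}

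This subsection is used only for Theorem \ref{thm:main}(c), and is the
only place where (D) is needed.

\begin{prop}[Raynaud]\label{prop:raynaud}
  $P'/E$ is the N\'eron model $\cJ$ of $J$.
\end{prop}

\begin{proof}
  Let $U/S$ be smooth and $\xi\in J(U_F)$. By (B) and (D) it suffices
  to extend $\xi$ over the local ring $A$ of $U$ at a generic point of
  $U_s$. Put $K=\Frac A^{\mathrm{sh}}$. The image of $\xi$ in $\Br K$
  is split by every closed point of $X_K$, so is killed by the degree
  of every line bundle on $X_K$. There is a line bundle of degree
  $\delta$ on $\cX_{\Rsh}$, by (C) and the smoothness of $P$, and hence
  one on $X_K$. But $\Br K$ has no torsion prime to $p$, since the
  absolute Galois group of $K$ is an extension of
  $\prod_{\ell\ne p}\ZZ_\ell$ by a pro-$p$ group. So by (H3), $\xi$ is
  represented by a line bundle on $X_K$. This extends to the regular
  scheme $\cX_{A^{\mathrm{sh}}}$, giving an $A^{\mathrm{sh}}$-point of
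  $P'/E$. That point lies in an affine open subscheme, and is
  therefore defined over $A^{\mathrm{sh}}\cap\Frac A=A$.
\end{proof}

\subsection{The Picard space $P_\fm$}

Define a sheaf $P_\fm$ by requiring the square
\begin{equation}\label{eq:square}
  \begin{CD}
    P_\fm(U) @>{\rho}>> P_\Sigma(U_F)\\
    @V{r}VV @VVV\\
    P(U) @>>> P(U_F)
  \end{CD}
\end{equation}
to be Cartesian for every smooth $U/S$. There is an evident map
$P_\Sigma\to P_\fm$. It is an isomorphism on $F$-schemes, and $\rho$ is
thereby identified with restriction to the generic fibre.

A \emph{pair} over $U$ is a line bundle $\cL$ on $\cX_U$ together with
a nowhere vanishing section $\beta$ of $g^*\cL$ over the generic fibre
$\Sigma_{U_F}$. It determines an element $[\cL,\beta]$ of $P_\fm(U)$.
Call $(\cL,\beta)$ and $(\cL',\beta')$ \emph{equivalent} if some
isomorphism $\cL\isom\cL'$ carries $\beta$ to $u\beta'$ with
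$u\in\cO(U_F)^\times$.

Let $\Lambda$ be the sheaf associated with
\[
  U\longmapsto\{\text{vertical divisors on }\Sigma_U\}\big/
  \{\text{vertical divisors on }U\}.
\]
The reduced special fibres of $\Sigma_U$ and $U$ are regular, so a
vertical divisor on either scheme is a locally constant $\ZZ$-valued
function on its special fibre. Thus $\Lambda$ is the direct image of an
\'etale sheaf on $s$, and is represented by an \'etale $S$-space with
trivial generic fibre. If $R$ is strictly Henselian then
$\Lambda_s=\ZZ^I/e\ZZ$.

\begin{prop}\label{prop:Pm}\mbox{}
  \begin{enumerate}[\upshape(a)]
  \item $P_\fm$ is the sheaf associated with the presheaf of
    equivalence classes of pairs.
  \item The rule $\ord[\cL,\beta]=\dv\beta$ defines an exact sequence
    \[
      0\to P_\Sigma\to P_\fm\xrightarrow{\ \ord\ }\Lambda\to0.
    \]
  \item $P_\fm$ is a smooth algebraic space over $S$ containing
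    $P_\Sigma$ as an open subgroup, and $r\colon P_\fm\to P$ is smooth
    and surjective.
  \end{enumerate}
\end{prop}

\begin{proof}
  Below, ``locally'' means \'etale locally on $U$.

  (a) Equivalent pairs have the same class, since multiplication by
  $u$ is an automorphism of $\cL_F$. A section of $P_\fm$ is locally
  given by a line bundle $\cL$ on $\cX_U$ and a rigidified bundle
  $(\cM,\beta)$ on $\cX_{U_F}$, such that $\cL_F\otimes\cM^{-1}$ comes
  from a line bundle on $U_F$. The latter extends to $U$ by Lemma
  \ref{lem:extend}, so is locally trivial. Hence the section is
  locally $[\cL,\beta]$. If $[\cL,\beta]=0$, then locally $\cL=\cO$, and
  $(\cO,\beta)\simeq(\cO,1)$ over $U_F$ means that
  $\beta\in\cO(U_F)^\times$.

  (b) By (a), $\ord$ is well defined. As $\Sigma_U$ is finite over $U$,
  every vertical divisor on it is locally principal, say $\dv\beta$,
  and so is $\ord[\cO,\beta]$. If $\ord[\cL,\beta]=0$, then locally
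  $\dv\beta=\dv\varpi^n$ for some $n$. Then $\varpi^{-n}\beta$
  trivialises $g^*\cL$ over all of $\Sigma_U$, so $[\cL,\beta]$ comes
  from $P_\Sigma$. Finally, a section of $P_\Sigma$ which vanishes in
  $P_\fm$ is locally $(\cO,u)$, where $u\in\cO(U_F)^\times$ becomes a
  unit on $\Sigma_U$. Then $u$ is a unit on $U$, and
  $(\cO,u)\simeq(\cO,1)$.

  (c) By (b), there is an \'etale surjection from a scheme
  $V\to\Lambda$ which lifts to $P_\fm$. The sum map
  $P_\Sigma\times_SV\to P_\fm$ is the base change of $V\to\Lambda$. So
  $P_\fm$ is the quotient of the smooth space $P_\Sigma\times_SV$ by an
  \'etale equivalence relation. The zero section of $\Lambda$ is open,
  so $P_\Sigma$ is open in $P_\fm$; in particular $P_\fm$ is locally
  separated. The homomorphism $r$ is smooth and surjective because its
  restriction to this open subgroup is.
\end{proof}

By passage to the limit, (a) also holds on essentially smooth
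$S$-schemes, which is the form stated in \cite[Theorem 1.15]{JRS}.

\subsection{The N\'eron model of $J_\fm$}

Write $E_\fm\subset P'_\fm$ for the closure of the zero section, and
$q\colon P'_\fm\to P'_\fm/E_\fm$ for the quotient map, which is
\'etale.

\begin{thm}\label{thm:main}\mbox{}
  \begin{enumerate}[\upshape(a)]
  \item The map $r$ restricts to an isomorphism $E_\fm\isom E$.
  \item $P'_\fm/E_\fm$ is the N\'eron model $\cJ_\fm$ of $J_\fm$.
    Moreover there is an isomorphism of $S$-spaces
    $P'_\fm\simeq\cJ_\fm\times_SE_\fm$ which preserves zero sections
    and identifies $q$ with the first projection.
  \item The N\'eron models form an exact sequence
    $0\to\cT_\fm\to\cJ_\fm\to\cJ\to0$.
  \item If $R$ is strictly Henselian, then $P_\fm$ is a scheme, and
    the multidegree and $\ord$ induce an isomorphism
    \[
      P_{\fm,s}/P^0_{\fm,s}\isom\ZZ^C\oplus\ZZ^I/e\ZZ.
    \]
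  \item $H=\cT^0_\fm$, and $P_\fm$ is the pushout of $P_\Sigma$ along
    $\cT_\fm^0\to\cT_\fm$. So it coincides with the space $P_\fm$ of
    \cite{JRS}.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $U$ be a smooth $S$-scheme.

  (a) By (B), $E_\fm(U)$ and $E(U)$ are the kernels of the horizontal
  arrows of the Cartesian square \eqref{eq:square}, so $r$ identifies
  them. Both spaces are \'etale over $S$, so $r$ is an isomorphism
  between them.

  (b) By (B), $\cJ_\fm:=P'_\fm/E_\fm$ is a smooth separated group scheme
  with generic fibre $J_\fm$. A point $\xi\in J_\fm(U_F)$ is a rigidified
  line bundle $(\cM,\beta)$ on $\cX_{U_F}$. Extend $\cM$ to $\cL$ on
  $\cX_U$ by Lemma \ref{lem:extend}. The degree is locally constant,
  so $[\cL,\beta]\in P'_\fm(U)$, and $q[\cL,\beta]$ extends $\xi$. The
  extension is unique because $\cJ_\fm$ is separated. This is the
  N\'eron property.

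  Now take $U=\cJ_\fm$ and $\xi=\mathrm{id}$. We obtain
  $\sigma\colon\cJ_\fm\to P'_\fm$ with $q\sigma=\mathrm{id}$. Subtracting
  $\sigma(0)\in E_\fm(R)$, we may suppose $\sigma(0)=0$. The required
  isomorphism is $(x,\varepsilon)\mapsto\sigma(x)+\varepsilon$.

  (c) The map $P'_\fm\to P'$ is smooth and surjective, hence so is the
  induced map from $\cJ_\fm$ to $P'/E=\cJ$. Its kernel is therefore
  smooth and separated, and has $U$-points
  $\ker(J_\fm(U_F)\to J(U_F))=T_\fm(U_F)$. So the kernel is the N\'eron
  model of $T_\fm$.

  (d) The \'etale space $E_\fm$ is covered by its sections over $S$,
  so is a scheme. By (b), $P'_\fm$ is a scheme too. As $P_\fm$ is
  smooth, it is covered by its generic fibre and the translates of
  $P'_\fm$ by $P_\fm(R)$, and hence is a scheme.

  The map $P_{\fm,s}\to\ZZ^C\oplus\ZZ^I/e\ZZ$ is surjective, because
  $\ord$ is surjective and its kernel $P_{\Sigma,s}$ maps onto $\ZZ^C$.
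  The kernel of this map is the inverse image of $P_s^0$ in
  $P_{\Sigma,s}$. This is open, and is connected because $H_s$ is.

  (e) The kernel of $r$ is smooth, and by \eqref{eq:square} its
  $U$-points are $T_\fm(U_F)$. So it is $\cT_\fm$. The inclusion
  $P_\Sigma\subset P_\fm$ is thus a morphism from an extension of $P$ by
  $H$ to an extension of $P$ by $\cT_\fm$, which is the identity on
  $P$. Any such morphism is a pushout. Finally
  $H=P_\Sigma\cap\cT_\fm$ is an open subgroup of $\cT_\fm$ with
  connected fibres, so equals $\cT_\fm^0$.
\end{proof}

\section{The special fibre}

\subsection{Identity components and character groups}

Write $\Pic^0_{(\cX_s,\Sigma_s)/k}$ for the inverse image of $P^0_s$ in
$P_{\Sigma,s}$.

\begin{cor}\label{cor:identity}
  The map $q$ induces an isomorphism
  $\Pic^0_{(\cX_s,\Sigma_s)/k}\isom\cJ^0_{\fm,s}$.
\end{cor}

\begin{proof}
  The source is a connected open subgroup of $P'_{\fm,s}$, so is its
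  identity component. By Theorem \ref{thm:main}(b), $P'_{\fm,s}$ is the
  product of $\cJ_{\fm,s}$ and an \'etale $k$-scheme. The connected
  component of its origin therefore projects isomorphically onto
  $\cJ^0_{\fm,s}$.
\end{proof}

Suppose that $k$ is perfect. Let $Y$ be the reduced curve underlying
$\cX_{\bar k}$, with normalisation $\Yt$ and set of singular points
$A$. The \emph{extended graph} $\Gt$ of $(\cX_s,\Sigma_s)$ has vertex
set $\{v_0\}\sqcup A\sqcup\pi_0(\Yt)$ and the following edges:
\begin{itemize}
\item for each point $y\in\Yt$ above some $a\in A$, an edge from $a$ to
  the component containing $y$;
\item for each $z\in\Sigma(\bar k)$, an edge from $v_0$ to $g(z)$ if
  $g(z)\in A$, and to the component containing $g(z)$ otherwise.
\end{itemize}
It is connected, and $\Gal(\bar k/k)$ acts on it.

\begin{cor}\label{cor:char}
  Let $k$ be perfect, and let $\cJ^{0,\mathrm{lin}}_{\fm,s}$ be the maximal
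  smooth connected affine subgroup of $\cJ_{\fm,s}$. There is a
  canonical isomorphism of $\Gal(\bar k/k)$-modules
  \[
    \Hom(\cJ^{0,\mathrm{lin}}_{\fm,s}\otimes\bar k,\Gm)\simeq H_1(\Gt,\ZZ).
  \]
\end{cor}

\begin{proof}
  Work over $\bar k$. Let $Y'$ be the seminormalisation of $Y$, and
  $\Sigma'=\Sigma(\bar k)$, a reduced scheme mapping to $Y'$. Pullback
  gives homomorphisms
  \[
    G=\Pic^0_{(\cX_{\bar k},\Sigma_{\bar k})}\longrightarrow
    G'=\Pic^0_{(Y',\Sigma')}\longrightarrow\Pic^0_{\Yt}.
  \]
  The first is surjective with smooth connected unipotent kernel.
  Indeed this holds for $\Pic^0_{\cX_{\bar k}}\to\Pic^0_{Y'}$ by (C), and
  for $H_{\bar k}\to\Gm^{\Sigma'}/\Gm$, whose kernel is the group $1+N$
  for $N$ the nilradical of $\cO(\Sigma_{\bar k})$.

  Let $D$ be the kernel of the second, and $W$ a $\bar k$-scheme. The
  curve $Y'$ is obtained from $\Yt$ by gluing transversally the points
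  above each $a\in A$. So a point of $D(W)$ amounts to a line bundle
  on $W$ for each vertex of $\Gt$, equal to $\cO_W$ at $v_0$, and an
  isomorphism along each edge. The edges at $v_0$ record the
  rigidification, and the others the gluing. As $\Gt$ is connected,
  such data are classified by their holonomy:
  \[
    D(W)=\Hom(H_1(\Gt,\ZZ),\Gm(W)).
  \]
  Thus $D$ is the torus with character group $H_1(\Gt,\ZZ)$. Its
  inverse image in $G$ is smooth, connected and affine, and the
  quotient embeds in the abelian variety $\Pic^0_{\Yt}$. So this
  inverse image is $G^{\mathrm{lin}}$. It is an extension of $D$ by a
  unipotent group, and so has the same characters as $D$. All these
  identifications are canonical, hence Galois equivariant, and we
  conclude by Corollary \ref{cor:identity}.
\end{proof}

\subsection{Component groups}

Suppose that $R$ is strictly Henselian. For $j\in C$, let
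$a(j)=\bigl(p^{-n_\ell}(Y_\ell.Y_j)\bigr)_{\ell\in C}$ be the
multidegree of $\cO_\cX(Y_j)$. Let $h(j)\in\ZZ^I/e\ZZ$ be the class of
$(h_{ij})_i$, where $h_{ij}$ is the multiplicity of the closed point of
$\Spec R_i$ in the divisor $g^*Y_j$.

\begin{thm}\label{thm:phi}
  The group $\Phi(J_\fm)=\cJ_{\fm,s}/\cJ^0_{\fm,s}$ is canonically the
  homology of
  \[
    \ZZ[C]\xrightarrow{\ (a,h)\ }\ZZ^C\oplus\ZZ^I/e\ZZ
    \xrightarrow{\ b\oplus0\ }\ZZ.
  \]
\end{thm}

\begin{proof}
  By Theorem \ref{thm:main}(b) and (d), $\Phi(J_\fm)$ is the quotient of
  $\ker(b\oplus0)$ by the image of $E_\fm(k)=E_\fm(R)=\ker\rho$. Every
  element of $P_\fm(R)$ has the form $[\cL,\beta]$, by Proposition
  \ref{prop:Pm}(a). It lies in $\ker\rho$ exactly when $\beta=g^*t$ for
  a nowhere vanishing section $t$ of $\cL$ over $X$. In that case
  $\dv t$ is vertical and $(\cL,t)\simeq(\cO_\cX(\dv t),1)$. So
  $E_\fm(R)$ is generated by the classes $[\cO_\cX(Y_j),1]$, and the
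  image of such a class is $(a(j),h(j))$.
\end{proof}

\begin{rem}
  For arbitrary $R$, the formation of N\'eron models commutes with
  strict henselisation \cite[10.1/3]{BLR90}. The isomorphism of Theorem
  \ref{thm:phi} for $\cX_{\Rsh}$ is canonical, so it describes
  $\Phi(J_\fm)$ as a $\Gal(k^{\mathrm{sep}}/k)$-module.
\end{rem}

\end{document}
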